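\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of covariant Euler-Poincar\'e reduction]
{Covariant Euler-Poincar\'e Reduction: A Short Proof in the Frame of the Section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be a $G$-invariant Lagrangian on the first jet bundle of a principal
$G$-bundle, where $G$ is any Lie group. We prove the reduction theorem of
Castrill\'on L\'opez, Ratiu and Shkoller without computing the reduced
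variations. In the trivialization defined by the section under study, the
Euler-Lagrange and Euler-Poincar\'e equations are the same equation.
\end{abstract}

\maketitle

\section{Introduction}

A $G$-invariant Lagrangian $L:J^1P\to\mathbb{R}$ on a principal $G$-bundle $P$
descends to a function $l$ on the bundle of connections $\cC(P)\simeq J^1P/G$,
and a local section $s$ of $P$ descends to a connection $\sigma$. Castrill\'on
L\'opez, Ratiu and Shkoller \cite[Theorem 3.1]{CRS} showed that $s$ is critical
for $L$ exactly when $\sigma$ solves the covariant Euler-Poincar\'e equations
for $l$.

The main step in the usual proofs is to calculate how $\sigma$ varies when $s$
does. In \cite{CRS} this is done for matrix groups, by differentiating
$Tg\cdot g^{-1}$. Castrill\'on L\'opez, Garc\'ia P\'erez and Ratiu \cite{CGR}
treat arbitrary Lie groups through the action of infinitesimal gauge
transformations on connections.\footnote{The descriptions of \cite{A},
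\cite{CGR} and \cite{GL} are from memory and have not been checked against the
full texts.} The theorem is also a special case of Lagrange-Poincar\'e field
reduction \cite{EGHR}, and the formula for the reduced variations is still the
starting point of the recent paper \cite{BCR}.

This note removes that step. We use $s$ itself as the origin of the fiber
coordinates. Invariance then says that $\partial L/\partial y$ vanishes along
$s$, so the Euler-Lagrange equations are $\dv(\delta l/\delta\sigma)=0$, with
the ordinary divergence. In the same frame the bracket terms of the
Euler-Poincar\'e equations cancel and leave the same equation. No matrix
calculation, structure equation or gauge action on connections is needed.

The ingredients have precedents. The trivialization by $s$ is used in
\cite[\S4]{CR} to show that $\sigma$ is flat. The Euler-Poincar\'e operator is
known to be the covariant divergence of the connection $\sigma$ (see
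\cite{CGR}, \cite[\S2.2]{GR}), and its vanishing is known to be equivalent to
Noether's conservation law (see \cite{CGR}, \cite[\S6]{CR}). Reading off a
current by letting the symmetry parameter depend on the point is a familiar
device in physics \cite{GL}, and Arnold \cite{A} derived the Euler equations in
exponential coordinates. Our contribution is only the shorter argument obtained
by centering such coordinates along the whole section from the outset.

\section{Preliminaries and notations}

All maps are smooth. We fix a manifold $M$ without boundary, a volume form $dx$
with divergence $\dv$, a finite-dimensional Lie group $G$, and a right principal
$G$-bundle $\pi:P\to M$. A dot between dual objects denotes contraction. This
section recalls the objects that occur in the statement of the theorem.

\subsection{The bundle of connections}

For $\xi\in\g$ put $\hat\xi_p=(d/dt)|_0\,p\exp(t\xi)$. The Lie algebra bundle
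$\ad P=(P\times\g)/G$ is identified with the vertical part of $TP/G$ by
$(p,\xi)_G\mapsto(\hat\xi_p)_G$. The linear right inverses of
$\pi_*:(TP/G)_x\to T_xM$ form the fiber at $x$ of an affine bundle $\cC(P)$,
modeled on $T^*M\otimes\ad P$. Its sections are the connections on $P$. The
difference of two connections is written
$$\sigma^\cH=\sigma-\cH .$$

A section $\eta$ of $\ad P$ has the form $\eta(\pi(p))=(p,f_\eta(p))_G$, where
$f_\eta(pg)=\Ad_{g^{-1}}f_\eta(p)$. If $\tilde X_p$ is the $\cH$-horizontal lift
of $X\in T_{\pi(p)}M$, then
\begin{equation}\label{nabla}
\nabla^\cH_X\eta=\bigl(p,df_\eta(\tilde X_p)\bigr)_G,
\qquad df_\eta(\hat\xi_p)=-[\xi,f_\eta(p)] .
\end{equation}
The first formula defines the covariant derivative \cite{KN}, and the second is
the equivariance of $f_\eta$ differentiated at $g=e$.

For a section $\cX$ of $TM\otimes(\ad P)^*$, define two sections of $(\ad P)^*$
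by
\begin{equation}\label{div}
(\dv^\cH\cX)\cdot\eta=\dv(\cX\cdot\eta)-\cX\cdot\nabla^\cH\eta,
\qquad
(\ad^*_{\sigma^\cH}\cX)\cdot\eta=\cX\cdot[\sigma^\cH,\eta].
\end{equation}
The first definition makes sense because its right side is linear over
functions: when $\eta$ is replaced by $u\eta$, the two terms containing $du$
cancel. These are the operators used in \cite{CRS}.

\subsection{The identification $J^1P/G\simeq\cC(P)$}

We regard a jet $j^1_xs$ as the linear map $T_xs:T_xM\to T_{s(x)}P$. Composing
it with $TP\to TP/G$ defines a map $q:J^1P\to\cC(P)$ whose fibers are the orbits
of the action $j^1_xs\cdot g=j^1_x(sg)$. Thus a $G$-invariant Lagrangian is one
of the form $L=l\circ q$. The fiber derivative of $l$ along a connection
$\sigma$ is the section of $TM\otimes(\ad P)^*$ given by
$$\frac{\delta l}{\delta\sigma}\cdot\zeta
=\left.\frac{d}{dt}\right|_{0}l(\sigma(x)+t\zeta),
\qquad \zeta\in(T^*M\otimes\ad P)_x .$$

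\section{Euler-Poincar\'e reduction}

Let $s$ be a section of $P$ over an open set $U\subset M$.

\begin{defn}
A \emph{compactly supported variation} of $s$ is a family
$s_\epsilon=\phi_\epsilon\circ s$, with $\phi_\epsilon$ the flow of a vertical
vector field that vanishes outside $\pi^{-1}(K)$ for some compact $K\subset U$.
We write $\delta=(d/d\epsilon)|_0$. Action integrals are taken over $K$ before
they are differentiated.
\end{defn}

A fiber coordinate $y$ with values in a vector space $E$ induces coordinates
$(x,y,v)$ on $J^1P$, where $v\in T_x^*M\otimes E$ and the section $y(x)$ has jet
$(x,y(x),d_xy)$. For a variation within such a chart, the chain rule gives
\begin{equation}\label{first}
\delta\int L(j^1s)\,dx=\int\Bigl(\frac{\partial L}{\partial y}\cdot\delta y
+\frac{\partial L}{\partial v}\cdot d(\delta y)\Bigr)dx,
\end{equation}
with the partial derivatives evaluated along $j^1s$. The \emph{Euler-Lagrange
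equations} are
\begin{equation}\label{EL}
\frac{\partial L}{\partial y}-\dv\frac{\partial L}{\partial v}=0 .
\end{equation}
They may be written in any fiber coordinate, since their left side is the
coefficient of $\delta y$ after \eqref{first} is integrated by parts.

\subsection{Reduction}

\begin{thm}[\cite{CRS}]\label{main}
Let $L=l\circ q$ be a $G$-invariant Lagrangian, $s:U\to P$ a section, and
$\sigma=q(j^1s)$. Let $\cH$ be any connection on $P|_U$. Each of the following
conditions implies the other three.
\begin{itemize}
\item[1)] The section $s$ solves the Euler-Lagrange equations of $L$.
\item[2)] $\delta\int L(j^1s)\,dx=0$ for every compactly supported variation of
$s$.
\item[3)] The connection $\sigma$ solves the Euler-Poincar\'e equations
$$\dv^\cH\frac{\delta l}{\delta\sigma}
=-\ad^*_{\sigma^\cH}\frac{\delta l}{\delta\sigma}.$$
\item[4)] $\delta\int l(\sigma)\,dx=0$ whenever
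$\delta\sigma=\nabla^\cH\eta-[\sigma^\cH,\eta]$ for a compactly supported
section $\eta$ of $\ad P|_U$.
\end{itemize}
\end{thm}

\begin{proof}
Identify $\ad P|_U$ with $U\times\g$ by $(s(x),\xi)_G\mapsto(x,\xi)$. A section
$\eta$ becomes the function $f_\eta\circ s$, and $\delta l/\delta\sigma$ becomes
a $\g^*$-valued vector field $\mu$ on $U$. By the divergence theorem and the
fundamental lemma of the calculus of variations, the conditions
$$\text{(a)}\quad\dv\mu=0,\qquad\qquad
\text{(b)}\quad\int_U\mu\cdot d\eta\;dx=0\ \text{ for all }
\eta\in C_c^\infty(U,\g)$$
are equivalent. We show that 1) and 3) are (a), and that 2) and 4) are (b).

\emph{The unreduced side.} Give the point $s(x)\exp y$ the coordinates $(x,y)$,
for $y$ near $0$ in $\g$. Then $j^1_xs=(x,0,0)$, and
\begin{equation}\label{key}
q(x,y,0)=\sigma(x),\qquad q(x,0,v)=\sigma(x)+v .
\end{equation}
Indeed, $(x,y,0)$ is the jet of the translate of $s$ by the constant $\exp y$,
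while $(x,0,v)$ is the linear map $X\mapsto T_xs(X)+\widehat{v(X)}_{s(x)}$.
Applying $l$ to \eqref{key} and differentiating, we find that along $j^1s$
$$\frac{\partial L}{\partial y}=0,\qquad\frac{\partial L}{\partial v}=\mu .$$
So \eqref{EL} is (a). A compactly supported variation stays in the chart for
small $\epsilon$, and every $\eta\in C_c^\infty(U,\g)$ occurs as $\delta y$: take
the flow $\phi_\epsilon(p)=p\exp(\epsilon\,\eta(\pi(p)))$. Hence, by
\eqref{first}, condition 2) is (b).

\emph{The reduced side.} The equality $\sigma=\cH+\sigma^\cH$ means that
$T_xs(X)=\tilde X_{s(x)}+\widehat{\sigma^\cH(X)}_{s(x)}$. Applying $df_\eta$ and
using \eqref{nabla}, we get
\begin{equation}\label{flat}
d\eta=\nabla^\cH\eta-[\sigma^\cH,\eta].
\end{equation}
Since $\delta\int l(\sigma)\,dx=\int\mu\cdot\delta\sigma\,dx$, condition 4) is
(b). Finally, \eqref{div} and \eqref{flat} give, for every $\eta$,
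$$\bigl(\dv^\cH\mu+\ad^*_{\sigma^\cH}\mu\bigr)\cdot\eta
=\dv(\mu\cdot\eta)-\mu\cdot d\eta=(\dv\mu)\cdot\eta ,$$
so 3) is (a).
\end{proof}

\begin{rem}
The frame is built from $s$, whether or not $s$ is critical, and it is kept
fixed while $s_\epsilon$ moves. This choice loses no generality, because none of
the conditions 1)--4) depends on a frame.
\end{rem}

\begin{rem}
The proof never computes the variation of $\sigma$ induced by a variation of
$s$, but that formula follows at once. Put $\eta=\delta y$, which is the class
of $\delta s$ in $\ad P$. The chain rule, \eqref{key} and \eqref{flat} give
$$\delta\,q(j^1s_\epsilon)=d\eta=\nabla^\cH\eta-[\sigma^\cH,\eta].$$
This is \cite[Proposition 3.1]{CRS}, without the hypothesis that $G$ be a matrix
group.
\end{rem}

\begin{rem}
A left action is converted into a right action by $pg:=g^{-1}p$. This changes
the sign of $\hat\xi$, and so those of $\eta$, $\sigma^\cH$, $\delta\sigma$ and
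$\delta l/\delta\sigma$. For left principal bundles, the theorem therefore holds
with the minus signs in 3) and 4) replaced by plus signs.
\end{rem}

\subsection{Reconstruction}

Condition 3) makes sense for every connection $\sigma$, including those that do
not come from a section. For completeness we deduce \cite[Theorem 3.2]{CRS} by
the standard argument, stating its local nature explicitly.

\begin{thm}[\cite{CRS}]
For a connection $\sigma$ on $P|_U$, these two conditions are equivalent.
\begin{itemize}
\item[i)] Near each point of $U$, $\sigma=q(j^1s)$ for some solution $s$ of the
Euler-Lagrange equations.
\item[ii)] $\sigma$ is flat and solves the Euler-Poincar\'e equations.
\end{itemize}
When they hold, every local section whose image is an integral manifold of
$\sigma$ solves the Euler-Lagrange equations.
\end{thm}

\begin{proof}
The equality $q(j^1s)=\sigma$ says that the image of $s$ is an integral manifold
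of the horizontal distribution of $\sigma$. The translates $sg$ then give
integral manifolds through all points above the domain of $s$. Conversely, an
integral manifold is locally the image of a section, because $\pi_*$ is an
isomorphism on horizontal spaces. By the Frobenius theorem, the horizontal
distribution is integrable exactly when the curvature vanishes
\cite[Chapter II]{KN}. So $\sigma$ is flat if and only if it is locally of the
form $q(j^1s)$. Now apply Theorem \ref{main} to each such $s$.
\end{proof}

\section{Examples of reduction}

We identify the field $\mu$ of the proof in the two settings considered in
\cite{CRS}. In both, $P=M\times G$, the connection $\cH$ is trivial, and
$s(x)=(x,g(x))$. In the product frame $\sigma^\cH=Tg\cdot g^{-1}$, and the frame
of $s$ is related to the product frame by
$$(s(x),\eta)_G=((x,e),\Ad_{g(x)}\eta)_G .$$

\subsection{Classical Euler-Poincar\'e equations}

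Let $M=\mathbb{R}$ and $\xi=\dot g g^{-1}$. Then
$\mu=\Ad_g^*(\delta l/\delta\xi)$, where $\Ad_g^*$ is the transpose of $\Ad_g$.
Conditions 3) and (a) read
$$\frac{d}{dt}\frac{\delta l}{\delta\xi}=-\ad_\xi^*\frac{\delta l}{\delta\xi}
\qquad\text{and}\qquad
\frac{d}{dt}\Bigl(\Ad_g^*\frac{\delta l}{\delta\xi}\Bigr)=0 .$$
Their equivalence is the familiar one between the Euler-Poincar\'e equations and
conservation of momentum \cite{MR}.

\subsection{Harmonic maps}

Let $M$ be an oriented Riemannian manifold with its Riemannian volume form, let
$h$ be a right-invariant metric on $G$, and let $L=\frac12|Tg|^2$. For a
constant $\eta\in\g$, the vector field $\mu\cdot\eta$ is metrically dual to the
$1$-form $h_e(Tg\cdot g^{-1},\Ad_g\eta)$. By (a), the map $g$ is harmonic if and
only if all these forms are coclosed. When $h$ is bi-invariant, this is the
well-known equation $d^*(g^{-1}Tg)=0$.

\end{document}
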